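# Optimal Transformations of Muller Automata: A Short Proof by Restarting Resolvers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Casares, Colcombet, Fijalkow and Lehtinen used the alternating cycle decomposition to turn a Muller transition system into a parity one and into a Rabin one. They proved that no parity (resp. Rabin) system with a history-deterministic mapping to the original has fewer states, and that no such parity system uses fewer colours. We give a short, self-contained proof of this theorem in full generality.

The three lower bounds come from a single argument. Above each cycle of the Muller system, we take a resolver that uses a minimal set of edges. These sets can be arranged into a copy of the alternating cycle decomposition, and the bounds follow by counting. The proof uses no games, no finite-memory strategies and no reduction to Muller languages.

## 1 Introduction

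### Context

**Transformations of Muller automata.** The usual way to replace a Muller condition by a simpler one is to split each state into several copies. Casares, Colcombet, Fijalkow and Lehtinen [CCFL24], extending [CCF21, CCL22], determined how many copies are needed for every given automaton. The answer is read from the *alternating cycle decomposition* (ACD), a forest that combines Zielonka trees [Zie98] with Wagner's chains of cycles [Wag79]. Their main result is the following; the terms are defined in Sections 2 and 3.

**Main Theorem** ([CCFL24, Sections 5.2–5.4]). *Let $\mathcal A$ be a Muller transition system in which every vertex is accessible. Its ACD-parity-transform $\mathcal P$ has a locally bijective morphism to $\mathcal A$, and its ACD-HD-Rabin-transform $\mathcal R$ has a history-deterministic mapping to $\mathcal A$. Among the transition systems with a history-deterministic mapping to $\mathcal A$:*

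- *no parity system has fewer vertices than $\mathcal P$;*
- *no Rabin system has fewer vertices than $\mathcal R$;*
- *no parity system uses fewer colours than $\mathcal P$.*

**The existing proof.** The difficulty lies in the lower bounds, because the competing system is only history-deterministic [HP06]. In [CCFL24], the two bounds on vertices are first reduced to automata recognising Muller languages, using auxiliary automata whose letters are cycles. Three separate arguments then follow.

- The parity bound is an induction on the Zielonka tree. Rejecting nodes are handled with finite-memory resolvers [BKKS13]. Accepting nodes require the letter game, a recursive attractor decomposition of it, and finite-memory strategies for Muller games [McN93].
- The Rabin bound combines positional determinacy of Rabin games [Kla94, Zie98] with the memory lower bound of Dziembowski, Jurdziński and Walukiewicz [DJW97].
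- The bound on colours uses the Flower Lemma [NW98, Wag79] and the theorem that history-determinism does not lower the parity index [BL19].

Later work applies these bounds as black boxes [CM24, Ehl26]. We know of no other proof covering the history-deterministic case.

### Contributions

1. **One argument for the three lower bounds.** We call a minimal set of edges that suffices to simulate a cycle of $\mathcal A$ a *core* of that cycle. Choosing cores from the roots of the ACD downwards gives nested cycles in the competing system. The cores of siblings turn out to be disjoint wherever the bounds require it (Proposition 4.8).

2. **A restart lemma.** The only delicate case is that of two rejecting siblings. We settle it by showing that a maximal rejecting cycle inside a core has a rejecting image (Lemma 4.6). Otherwise one edge could be saved, by restarting the resolver whenever it is about to take that edge. This lemma replaces both the attractor decomposition and the appeal to [DJW97].

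No external result is used in the proofs. Section 4 contains the new argument and depends only on Sections 2 and 3.1.

**Origin of the ideas.** The definitions and both transforms come from [CCFL24]. So does the round-robin argument for their correctness, which we include in a form that treats both at once. Finding disjoint components for siblings and then counting is the scheme of the deterministic proof in [CCF21], also followed in [CCFL24]. Counting colours along an alternating chain goes back to [Wag79].

The closest precedent for the restart lemma is the construction of *tight* automata by Boker, Kupferman and Skrzypczak [BKS17]. To prove typeness results, they delete unused transitions and redirect one memory state of a finite-memory resolver to another. They then distinguish runs with finitely and infinitely many redirections. We use the same case distinction, but we minimise only the set of edges and allow arbitrary resolvers. Removing edges one at a time is also a classical method in proofs of positional determinacy [Eme85, GZ05, Kop06].

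## 2 Preliminaries

### 2.1 Transition systems and cycles

**Transition systems.** A *transition system* (TS) is a finite directed multigraph without sinks, with a non-empty set of initial vertices and an acceptance condition on the colours of its edges. Edges may be uncoloured, provided that every non-empty closed path has a coloured edge. A *run* is a path from an initial vertex. A vertex is *accessible* if some run reaches it.

**Cycles.** A *cycle* is the set of edges of a non-empty closed path, not necessarily simple. Two cycles *meet* if they share a vertex, and their union is then a cycle. The edges occurring infinitely often in an infinite path $w$ form a cycle, written $\mathsf{Inf}(w)$.

**Acceptance.** In a *Muller* TS, every cycle has a *status*, accepting or rejecting, determined by its set of colours. An infinite path $w$ has the status of $\mathsf{Inf}(w)$. In particular, finite prefixes do not affect the status of a path. We consider two special cases.

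- A *Rabin* TS comes with pairs $(G_i,R_i)$ of sets of colours. A cycle is accepting if, for some $i$, it has a colour in $G_i$ and none in $R_i$.
- In a *parity* TS, colours are natural numbers, and a cycle is accepting if its least colour is even. This is the Rabin condition with a pair $(\{c\},\{c' : c'<c\})$ for each even colour $c$.

**Remark 2.1.** In a Rabin TS, the union of two rejecting cycles that meet is rejecting, since a pair accepting the union would accept one of the two. In a parity TS, moreover, the union of two accepting cycles that meet is accepting.

### 2.2 Morphisms and history-deterministic mappings

Let $\mathcal A$ and $\mathcal B$ be Muller TS. A *weak morphism* $\varphi\colon\mathcal B\to\mathcal A$ maps vertices to vertices and edges to edges, respecting sources, targets and initial vertices. It maps cycles to cycles, and $\mathsf{Inf}(\varphi(\rho))=\varphi(\mathsf{Inf}(\rho))$ for every infinite path $\rho$.

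A weak morphism is a *locally bijective morphism* if it preserves the status of infinite runs, restricts to a bijection between the sets of initial vertices, and restricts, for each vertex $q$, to a bijection between the edges leaving $q$ and those leaving $\varphi(q)$.

A *resolver* for $\varphi$ makes two kinds of choices:

- for each initial vertex $v$ of $\mathcal A$, an initial vertex in $\varphi^{-1}(v)$;
- for each finite run of $\mathcal B$, ending in $q$ say, and each edge $a$ leaving $\varphi(q)$, an edge of $\varphi^{-1}(a)$ leaving $q$.

It thus lifts each run of $\mathcal A$, edge by edge, to a run of $\mathcal B$. It is *sound* if accepting runs have accepting lifts.

**Definition 2.2.** A *history-deterministic mapping* (HD mapping) is a weak morphism that maps accepting runs to accepting runs and has a sound resolver.

Locally bijective morphisms are HD mappings. An HD mapping may send a rejecting run to an accepting one.

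**Remark 2.3.** An HD mapping sends every accessible accepting cycle $C$ to an accepting cycle. To see this, apply it to a run $\rho$ with $\mathsf{Inf}(\rho)=C$.

Vertices and edges may carry further labels, such as input letters, which mappings are then required to preserve. The transforms below inherit these labels from $\mathcal A$, and the lower bounds do not use them, so we omit them.

## 3 The alternating cycle decomposition and its transforms

From now on, $\mathcal A$ is a Muller TS in which every vertex is accessible.

### 3.1 The decomposition

In a tree, *above* and *below* include equality. The *height* of a tree is the number of nodes on a longest branch.

**Definition 3.1** ([CCF21, CCFL24]). The *ACD* of $\mathcal A$ is a forest in which each node $n$ is labelled by a cycle $\nu(n)$. There is one root for each maximal cycle of $\mathcal A$. A node $n$ has one child for each cycle that is maximal among the subcycles of $\nu(n)$ of the opposite status. A node is *round* if its label is accepting, and *square* otherwise. The children of each node are ordered arbitrarily from left to right.

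**Remark 3.2.** If a cycle $\ell\subseteq\nu(n)$ is not contained in the label of any child of $n$, then it has the status of $\nu(n)$. This applies whenever $\ell$ contains the labels of two distinct children, because the labels of siblings are incomparable.

**Local subtrees.** If a vertex $v$ lies on a cycle, the nodes whose labels pass through $v$ belong to one tree and are closed under taking ancestors. They form the *local subtree* $T_v$. If $v$ lies on no cycle, $T_v$ is a single dummy node.

The *round-branching width* $\mathsf{rbw}(T_v)$ is computed from the leaves up. A leaf of $T_v$ has value $1$. Any other node has the sum of the values of its children in $T_v$ if it is round, and their maximum if it is square. The width is the value of the root.

**Colours.** Let $d$ be the greatest height of a tree of the ACD. Put $\kappa=d+1$ if both round and square roots occur among the trees of height $d$, and $\kappa=d$ otherwise.

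We give each node a number $p(n)$. Square roots get $1$. Round roots get $2$ if all trees of height $d$ have square roots, and $0$ otherwise. A child gets the number of its parent plus one. Thus $p(n)$ is even exactly when $n$ is round. The range of $p$ is $[0,d-1]$, $[1,d]$ or $[0,d]$, according to whether the roots of the tallest trees are all round, all square, or of both kinds. In each case it has $\kappa$ elements.

### 3.2 The parity and Rabin transforms

**Definition 3.3** (ACD-parity-transform [CCFL24]). The vertices of $\mathcal P$ are the pairs $(v,x)$ with $x$ a leaf of $T_v$. Such a pair is initial if $v$ is initial and $x$ is the leftmost leaf. For each edge $a\colon v\to v'$ of $\mathcal A$ and each leaf $x$ of $T_v$, there is one edge
$$(a,x)\colon (v,x)\to(v',x').$$

If $a$ lies on no cycle, $x'$ is the leftmost leaf of $T_{v'}$ and the colour is $\min p$; these choices play no role.

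Otherwise, the *support* of $(a,x)$ is the deepest node $s$ above $x$ with $a\in\nu(s)$. It belongs to both $T_v$ and $T_{v'}$. The edge has colour $p(s)$, and $x'$ is defined as follows.

- If $s$ is a leaf of $T_v$ or of $T_{v'}$, then $x'$ is the leftmost leaf of $T_{v'}$ below $s$.
- If not, start from the child of $s$ above $x$ and advance cyclically to the next child of $s$ that belongs to $T_{v'}$, making a full turn if necessary. Then $x'$ is the leftmost leaf of $T_{v'}$ below that child.

For each $v$, fix a map $\eta_v$ from the leaves of $T_v$ onto $\{1,\dots,\mathsf{rbw}(T_v)\}$ such that

$$\text{leaves below different children of a round node have different images.}\tag{$\star$}$$

Such a map is built from the leaves up. At a round node, shift the numberings of the children to consecutive disjoint intervals. At a square node, leave them unchanged.

**Definition 3.4** (ACD-HD-Rabin-transform [CCFL24]). The TS $\mathcal R$ is obtained from $\mathcal P$ by merging $(v,x)$ and $(v,y)$ whenever $\eta_v(x)=\eta_v(y)$, keeping all edges. All copies of initial vertices of $\mathcal A$ are initial. Each edge is coloured by its support, if it has one. For each round node $n$, there is a Rabin pair
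$$\big(\{n\},\ \{m : m\text{ is not below }n\}\big).$$

Writing $|\cdot|$ for the number of vertices of a TS, we have
$$|\mathcal P|=\sum_v|\mathsf{Leaves}(T_v)|,\qquad |\mathcal R|=\sum_v\mathsf{rbw}(T_v).$$
For both transforms, projection on the first component is a weak morphism to $\mathcal A$, which we denote by $\pi$.

### 3.3 Correctness of the transforms

**Proposition 3.5** (Correctness). *The projection $\mathcal P\to\mathcal A$ is a locally bijective morphism, and the projection $\mathcal R\to\mathcal A$ is an HD mapping.*

Every edge on a cycle of $\mathcal P$ or $\mathcal R$ has a support. If one of the supports of a cycle is above all the others, we call it the *top* of the cycle. By definition, a cycle of $\mathcal R$ is accepting exactly when it has a round top.

**Lemma 3.6.** *Let $C$ be a cycle of $\mathcal P$ with top $n$, or a cycle of $\mathcal R$ with a round top $n$. Then $\pi(C)$ has the status of $\nu(n)$.*

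*Proof.* All supports of $C$ are below $n$, so $\pi(C)\subseteq\nu(n)$. By Remark 3.2, it suffices to rule out that $\pi(C)\subseteq\nu(c)$ for a child $c$ of $n$. Suppose that this inclusion holds. Then $c\in T_v$ for every vertex $v$ of $\pi(C)$, so $n$ is a leaf of none of these trees.

Repeat forever a closed path with edge set $C$. Let $(a_i,x_i)$ be the $i$-th edge, $s_i$ its support, and $x_i'$ the leaf given by Definition 3.3. Both $x_i$ and $x_i'$ are below $s_i$, and they are strictly below $n$. Let $c_i$ be the child of $n$ above $x_i$. Then $x_i'$ is below $c_{i+1}$. In $\mathcal P$, this is because $x_i'=x_{i+1}$. In $\mathcal R$, these two leaves are merged and $(\star)$ applies.

Hence $c_{i+1}=c_i$ when $s_i\ne n$. When $s_i=n$, the child $c_{i+1}$ is obtained by advancing cyclically from $c_i$, without skipping $c$. The second case occurs infinitely often, so there is an $i$ with $c_i=c$ and $s_i=n$. But then $c$ is above $x_i$ and $a_i\in\nu(c)$, so $s_i$ is below $c$, a contradiction. ∎

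*Proof of Proposition 3.5.* The projection from $\mathcal P$ satisfies the two bijectivity conditions by construction. Let $C$ be a cycle of $\mathcal P$. The supports of two consecutive edges of $C$ lie above a common leaf. So if $n$ is a support of $C$ of least depth, and one of these two supports is below $n$, then so is the other. Going round $C$, we see that $n$ is its top. The least colour of $C$ is therefore $p(n)$, and $C$ is accepting exactly when $n$ is round. By Lemma 3.6, $C$ and $\pi(C)$ have the same status.

The projection from $\mathcal R$ maps accepting runs to accepting runs, again by Lemma 3.6. To lift a run of $\mathcal A$ to $\mathcal R$, use the edges of its unique lift to $\mathcal P$. If the run is accepting, the edges used infinitely often form a cycle with a round top, so the lift is accepting in $\mathcal R$. On runs of $\mathcal R$ that do not arise in this way, the resolver chooses arbitrarily; a choice exists because each $\eta_v$ is onto. ∎

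## 4 Optimality of the transforms: Minimal resolvers

### 4.1 Statement of the result

**Theorem 4.1** (Optimality). *Let $\varphi\colon\mathcal B\to\mathcal A$ be an HD mapping.*

1. *If $\mathcal B$ is a parity TS, then $|\varphi^{-1}(v)|\ge|\mathsf{Leaves}(T_v)|$ for every vertex $v$. Hence $|\mathcal B|\ge|\mathcal P|$.*
2. *If $\mathcal B$ is a Rabin TS, then $|\varphi^{-1}(v)|\ge\mathsf{rbw}(T_v)$ for every vertex $v$. Hence $|\mathcal B|\ge|\mathcal R|$.*
3. *If $\mathcal B$ is a parity TS, it uses at least $\kappa$ colours.*

Together with Proposition 3.5, this gives the Main Theorem. For the rest of the section, fix a Rabin TS $\mathcal B$, possibly a parity one, and an HD mapping $\varphi\colon\mathcal B\to\mathcal A$.

We look for disjoint cycles of $\mathcal B$ above the labels of siblings. The obstacle is that a rejecting cycle can have an accepting image.

**Example 4.2.** Let $\mathcal A$ have one vertex and two loops $a,b$, with $\{a,b\}$ as its only accepting cycle. Its ACD has a round root with children labelled $\{a\}$ and $\{b\}$. Let $\mathcal B$ be the parity TS with initial vertex $q_1$ and the following edges, each marked with its image and its colour:
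$$q_1\xrightarrow{a:1}q_1,\quad q_1\xrightarrow{b:0}q_2,\quad q_2\xrightarrow{b:1}q_2,\quad q_2\xrightarrow{a:0}q_1,\quad q_1\xrightarrow{b:1}q_1 .$$
The two loops at $q_1$ simulate $\{a\}$ and $\{b\}$, and they meet. However, a sound resolver does not need the last edge. Once it is removed, the remaining loops above $a$ and $b$ are disjoint.

We will show that removing unnecessary edges always has this effect.

### 4.2 Local resolvers and cores

**Definition 4.3.** Let $\ell$ be a cycle of $\mathcal A$, and let $q$ be an accessible vertex of $\mathcal B$ with $\varphi(q)$ on $\ell$. An *input* is a path that starts in $\varphi(q)$ and uses only edges of $\ell$. A *local resolver over $\ell$*, starting in $q$, assigns to each finite input $u$ a path $\sigma(u)$ from $q$, called its *lift*, such that:

- $\varphi(\sigma(u))=u$;
- $\sigma(u)$ is a prefix of $\sigma(uw)$, so that $\sigma$ extends to infinite inputs;
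- (*soundness*) accepting infinite inputs have accepting lifts.

Let $E(\sigma)$ be the set of edges occurring in the lifts of $\sigma$. A *core* of $\ell$ is an inclusion-minimal set among the sets $E(\sigma)$, where $\sigma$ ranges over all local resolvers over $\ell$, with any starting vertex.

For a finite input $u$, define $\sigma_u$ by
$$\sigma(uw)=\sigma(u)\,\sigma_u(w).$$
Since finite prefixes do not affect status, $\sigma_u$ is a local resolver over $\ell$. It starts at the end of $\sigma(u)$, and $E(\sigma_u)\subseteq E(\sigma)$.

**Lemma 4.4.** *Every cycle $\ell$ of $\mathcal A$ has a core. If $\ell'\subseteq\ell$ is a cycle, every core of $\ell$ contains a core of $\ell'$.*

*Proof.* Give a sound resolver for $\varphi$ a finite run ending on $\ell$. Its behaviour on the continuations inside $\ell$ is a local resolver over $\ell$. As $\mathcal B$ is finite, $\ell$ has a core.

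Let $E(\sigma)$ be a core of $\ell$, and let $u$ be an input ending on $\ell'$. The restriction of $\sigma_u$ to paths in $\ell'$ is a local resolver over $\ell'$. Its set of edges is contained in $E(\sigma)$ and contains a core of $\ell'$. ∎

**Lemma 4.5.** *A core $H$ of $\ell$ is an accessible cycle, $\varphi(H)=\ell$, and $H$ has the status of $\ell$.*

*Proof.* Write $H=E(\sigma)$. Every edge of $\ell$ occurs in some input, so $\varphi(H)=\ell$.

By minimality, $E(\sigma_u)=H$ for every finite input $u$. Any finite input can therefore be extended so that its lift takes a prescribed edge of $H$ once more. Prescribing the edges of $H$ in turn, forever, gives an input $w$ with $\mathsf{Inf}(\sigma(w))=H$. So $H$ is an accessible cycle, and $\mathsf{Inf}(w)=\ell$. If $\ell$ is accepting, so is $H$, by soundness. The converse is Remark 2.3. ∎

### 4.3 Restarting a resolver

**Lemma 4.6** (Restart lemma). *Let $H$ be a core of $\ell$, and let $K$ be maximal among the rejecting cycles contained in $H$. Then $\varphi(K)$ is rejecting.*

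*Proof.* Write $H=E(\sigma)$. We first show that $\sigma$ can be made to take the edges of $K$ without leaving $K$.

**Claim 4.7.** *Let $e\in K$ have source $q$, and let $u$ be an input whose lift $\sigma(u)$ ends in $q$. Then some lift of $\sigma_u$ stays in $K$ and ends with $e$.*

*Proof of the claim.* Suppose not, and put $\tau=\sigma_u$, which starts in $q$. Then:

$$\text{if }\rho e\text{ is a lift of }\tau\text{, then }\rho\text{ is a closed path at }q\text{ with an edge outside }K.\tag{1}$$

Define $\tau'$ as follows. It imitates $\tau$ until $\tau$ is about to answer an input edge with $e$. At that moment the current vertex is $q$. Instead of taking $e$, it *restarts*: it forgets the past and hands the pending input edge to a fresh copy of $\tau$. It then imitates this copy, subject to the same rule.

By (1), the first answer of a fresh copy is never $e$. So $\tau'$ lifts every input edge by edge, and it uses only edges of $H\setminus\{e\}$. We check that it is sound. Let $w$ be an accepting infinite input.

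- *Finitely many restarts.* Then $\tau'(w)$ has a suffix $\tau(w')$, where $w'$ is a suffix of $w$. It is accepting because $\tau$ is sound.
- *Infinitely many restarts.* By (1), $\tau'(w)$ is a concatenation of closed paths at $q$, each with an edge outside $K$. So the cycle $C=\mathsf{Inf}(\tau'(w))$ passes through $q$ and is not contained in $K$. Thus $C\cup K$ is a cycle in $H$ strictly larger than $K$, and it is accepting by maximality of $K$. As $K$ is rejecting, Remark 2.1 shows that $C$ is accepting.

Hence $\tau'$ is a local resolver over $\ell$ with $E(\tau')\subsetneq H$. This contradicts the minimality of $H$. ◁

Let $e_1\cdots e_k$ be a closed path with edge set $K$. Since $e_1\in H$, some lift of $\sigma$ ends in the source of $e_1$. Extend it by applying the claim to $e_1,\dots,e_k,e_1,\dots,e_k,\dots$ in turn. This is possible because each extension ends in the source of the next edge of the list.

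We obtain an infinite input $w$ with $\mathsf{Inf}(\sigma(w))=K$. Its lift is rejecting, so $w$ is rejecting by soundness. Finally, $\mathsf{Inf}(w)=\varphi(K)$. ∎

### 4.4 Counting vertices and colours

Using Lemma 4.4 from the roots downwards, choose for each node $n$ of the ACD a core $H_n$ of $\nu(n)$, so that $H_c\subseteq H_n$ whenever $c$ is a child of $n$. By Lemma 4.5, $H_n$ is a cycle with image $\nu(n)$, and it is accepting exactly when $n$ is round.

**Proposition 4.8.** *Let $c$ and $c'$ be distinct children of $n$. If $n$ is round, or if $\mathcal B$ is a parity TS, then $H_c$ and $H_{c'}$ have no common vertex.*

*Proof.* Suppose that they meet, so that $C=H_c\cup H_{c'}$ is a cycle. By Remark 3.2,

$$\text{for every cycle }K\text{ with }C\subseteq K\subseteq H_n,\text{ the cycle }\varphi(K)\text{ has the status of }\nu(n).\tag{2}$$

If $n$ is round, then $C$ is rejecting by Remark 2.1. Extend it to a maximal rejecting cycle $K\subseteq H_n$. By Lemma 4.6, $\varphi(K)$ is rejecting, contrary to (2).

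If $n$ is square and $\mathcal B$ is a parity TS, then $C$ is accepting by Remark 2.1. By Remark 2.3, $\varphi(C)$ is accepting, again contrary to (2). ∎

*Proof of Theorem 4.1.* **Vertices.** If $v$ lies on no cycle, both bounds equal $1$. They hold because a run ending in $v$ has a lift.

Otherwise, for $n\in T_v$, let $N(n)$ be the number of vertices of $H_n$ that are mapped to $v$. Then:

- $N(n)\ge1$, because $\varphi(H_n)=\nu(n)$ passes through $v$;
- $N(n)\ge N(c)$ for each child $c$ of $n$ in $T_v$, because $H_c\subseteq H_n$;
- if $n$ is round or $\mathcal B$ is a parity TS, then $N(n)\ge\sum_c N(c)$, summing over the children of $n$ in $T_v$, by Proposition 4.8.

By induction from the leaves, the value of $N$ at the root is at least $\mathsf{rbw}(T_v)$. If $\mathcal B$ is a parity TS, it is at least $|\mathsf{Leaves}(T_v)|$. This value is at most $|\varphi^{-1}(v)|$, which proves items 1 and 2.

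**Colours.** Let $\mathcal B$ be a parity TS, and let $n_1,\dots,n_d$ be a branch of the ACD with $d$ nodes, listed from the root. The cycles $H_{n_1}\supseteq\dots\supseteq H_{n_d}$ alternate in status, so their least colours increase strictly. Hence $\mathcal B$ uses at least $d$ colours.

If it uses exactly $d$, its least colour is that of $H_{n_1}$, which is even exactly when $n_1$ is round. This holds for every such branch, so all trees of height $d$ have roots of the same kind, and $\kappa=d$. Otherwise $\mathcal B$ uses at least $d+1\ge\kappa$ colours. This proves item 3. ∎

## 5 A corollary: Minimal automata for Muller languages

In [CCFL24], the bounds for Muller languages are proved first and the general ones are derived from them. Here they are the case of a single vertex.

Let $\mathcal F$ be a family of non-empty subsets of a finite alphabet $\Sigma$. Let $L_{\mathcal F}$ be the set of infinite words whose set of infinitely repeated letters belongs to $\mathcal F$. Let $\mathcal A_{\mathcal F}$ be the TS with one vertex, one loop for each letter, and $\mathcal F$ as its set of accepting cycles. Its ACD is the Zielonka tree $\mathcal Z_{\mathcal F}$.

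An automaton is a TS whose edges are labelled by letters. It is *history-deterministic* if, from some initial state, a run can be built letter by letter on every word, in such a way that words of its language get accepting runs.

**Corollary 5.1** ([CCL22, CCFL24]). *A history-deterministic parity automaton for $L_{\mathcal F}$ has at least $|\mathsf{Leaves}(\mathcal Z_{\mathcal F})|$ states. A history-deterministic Rabin automaton for $L_{\mathcal F}$ has at least $\mathsf{rbw}(\mathcal Z_{\mathcal F})$ states. Both bounds are attained, the first by a deterministic automaton.*

*Proof.* Keep only the states and transitions used by the runs that witness history-determinism. Every remaining state has an outgoing transition for each letter. Sending each transition to its letter is then an HD mapping to $\mathcal A_{\mathcal F}$, and Theorem 4.1 gives the bounds. By Proposition 3.5, the two transforms of $\mathcal A_{\mathcal F}$ attain them. ∎

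## 6 Conclusion

**A copy of the decomposition.** Every parity or Rabin system with an HD mapping to $\mathcal A$ contains nested cycles that map onto the labels of the ACD and have the same statuses. The bound on colours measures the height of this family. The bounds on vertices measure its branching.

**What is used about the acceptance conditions.** The bounds on vertices rely only on the closure properties of Remark 2.1. Closure of rejecting cycles under union separates the children of round nodes, and closure of accepting cycles separates those of square nodes. Rabin conditions have the first property and parity conditions have both, which accounts for the two size formulas.
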